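\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\sphere}{\mathbb{S}^{d-1}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\nulj}{\bar{\nu}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}

\begin{document}

\title[Decay of resolvent kernels: a short proof]{Decay of resolvent kernels for
L\'evy operators:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaleta, Schilling and Sztonyk showed, for a large class of L\'evy operators, that
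all resolvent kernels are comparable at infinity with the L\'evy density exactly
when this density decays subexponentially. We give a short, self-contained proof.
The profile of the density defines a submultiplicative norm in which the
convolution square of the large jumps is small. This gives the upper bounds, and a
single exponential moment gives the converse. No earlier heat kernel estimate is
assumed. The same method proves their two theorems on exponentially decaying
densities under weaker hypotheses, and it decides the critical case.
\end{abstract}

\maketitle

\section{Introduction and presentation of results}

The decay of the bound states of a non-local Schr\"odinger operator is governed by
the resolvent kernels $g_\alpha(x)=\int_0^\infty e^{-\alpha t}p_t(x)\,dt$,
$\alpha>0$, where $p_t$ is the heat kernel of the free operator. Carmona, Masters
and Simon \cite{CMS} found two different types of behaviour.
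\begin{itemize}
\item For the \textbf{fractional Laplacian}, every $g_\alpha$ is comparable at
infinity with the L\'evy density.
\item For the \textbf{relativistic operator} with mass $m$, the L\'evy density has
exponential rate $m$, whereas $g_\alpha$ has the smaller rate
$\sqrt{2m\alpha-\alpha^2}$ if $\alpha<m$.
\end{itemize}
Kaleta, Schilling and Sztonyk \cite{KSS} explained this difference for a general
class of L\'evy operators. The aim of this note is to prove their kernel estimates
in a simpler way.

We work in the setting of \cite{KSS}. Let $\nu\geq0$ be a symmetric \textbf{L\'evy
density} on $\Rd\setminus\{0\}$, so that $\int(1\wedge|y|^2)\nu(y)\,dy<\infty$, and
let $\int\nu(y)\,dy=\infty$. The associated \textbf{convolution semigroup}
$\{\mu_t,\,t\geq0\}$ is determined by
\[
 \int e^{i\xi\cdot x}\,\mu_t(dx)=e^{-t\Psi(\xi)},\qquad
 \Psi(\xi)=\int\big(1-\cos(\xi\cdot y)\big)\nu(y)\,dy .
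\]
Put $\Psi^*(r)=\sup_{|\xi|\leq r}\Psi(\xi)$ and
$\Psi^*_-(s)=\sup\{r>0:\Psi^*(r)=s\}$; then $\Psi^*(\Psi^*_-(s))=s$. There are two
assumptions.
\begin{itemize}
\item[\textbf{(L1)}] For some $C_1>0$ and all $t>0$ we have
$\int e^{-t\Psi(\xi)}\,d\xi\leq C_1\Psi^*_-(1/t)^d$.
\item[\textbf{(L2)}] There are a decreasing \textbf{profile}
$f:(0,\infty)\to(0,\infty)$ and $C_0>0$ such that
$C_0^{-1}f(|x|)\leq\nu(x)\leq C_0f(|x|)$ for $x\neq0$, and
\[
 K_f(r):=\sup_{|x|\geq1}\frac1{f(|x|)}\int_{|y|>r,\,|x-y|>r}f(|x-y|)f(|y|)\,dy
 \longrightarrow0\quad\text{as }r\to\infty .
\]
\end{itemize}
By (L1) and Fourier inversion, $\mu_t$ has a continuous density $p_t$ with
$p_t(x)\leq p_t(0)=(2\pi)^{-d}\int e^{-t\Psi(\xi)}\,d\xi$. In particular, $p_t(0)$
decreases in $t$. Condition (L2) goes back to Kaleta and L\H{o}rinczi \cite{KL}.

The main theorem is the following characterization.

\begin{theorem}[{\cite[Theorem 1.1]{KSS}}]\label{th:subexp}
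Under \textup{(L1)} and \textup{(L2)}, these five conditions are equivalent.
\begin{enumerate}
\item $\lim_{r\to\infty}r^{-1}\log f(r)=0$.
\item For each $\epsilon>0$ there is $c>0$ with $f(r)\geq ce^{-\epsilon r}$ for
$r\geq1$.
\item For each $\alpha_0>0$ there is $C>0$ with
$p_t(x)\leq Ce^{\alpha_0t}f(|x|)$ for $|x|\geq1$ and $t>0$.
\item For each $\alpha_0>0$ there is $C>0$ such that
$\alpha\mapsto\frac{C}{\alpha-\alpha_0}f(|x|)-g_\alpha(x)$ is completely monotone
on $(\alpha_0,\infty)$ whenever $|x|\geq1$.
\item For each $\alpha_0>0$ there is $C>0$ with
$g_\alpha(x)\leq\frac{C}{\alpha-\alpha_0}f(|x|)$ for $|x|\geq1$ and
$\alpha>\alpha_0$.
\end{enumerate}
\end{theorem}

We will see in Lemma \ref{lem:profile} that (L2) forces the limit
\[
 \kappa:=-\lim_{r\to\infty}\frac{\log f(r)}{r}\in[0,\infty)
\]
to exist. Thus Theorem \ref{th:subexp} characterizes the case $\kappa=0$. To
describe the case $\kappa>0$, set
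\[
 \omega(\xi)=\int\big(\cosh(\xi\cdot y)-1\big)\nu(y)\,dy\in[0,\infty],\qquad
 \omega^*(\kappa)=\sup_{|\xi|=\kappa}\omega(\xi).
\]
By Lemma \ref{lem:moment}, $\omega^*(\kappa)$ is finite. Hence, for
$\theta\in\sphere$, the map $s\mapsto\omega(s\theta)$ is continuous and strictly
increasing on $[0,\kappa]$, and
\[
 \gamma_\alpha(\theta):=\max\{s\in[0,\kappa]:\omega(s\theta)\leq\alpha\}
\]
is continuous in $\alpha>0$. If $\nu$ is radial, we write $\gamma_\alpha$ for its
common value on $\sphere$.

\begin{theorem}[exponential rate; cf.\ {\cite[Theorem 1.2]{KSS}}]\label{th:exp}
Assume \textup{(L1)}, \textup{(L2)} and $\kappa>0$.
\begin{enumerate}
\item There is $C>0$ such that for all $\alpha>\alpha_0>0$, $t>0$, $r\geq1$ and
$\theta\in\sphere$
\[
 p_t(r\theta)\leq Ce^{\alpha_0t-\gamma_{\alpha_0}(\theta)r},\qquad
 g_\alpha(r\theta)\leq\frac{C}{\alpha-\alpha_0}e^{-\gamma_{\alpha_0}(\theta)r}.
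\]
\item If $\nu$ is radial, then for all $\alpha,\epsilon>0$ there is $C>1$ such that
\[
 C^{-1}e^{-(\gamma_\alpha+\epsilon)|x|}\leq g_\alpha(x)\leq
 Ce^{-(\gamma_\alpha-\epsilon)|x|},\quad|x|\geq1 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[threshold; cf.\ {\cite[Theorem 1.3]{KSS}}]\label{th:sharp}
Assume \textup{(L1)}, \textup{(L2)} and $\kappa>0$. For each
$\alpha_0>\omega^*(\kappa)$ there is $C>0$ such that
\[
 p_t(x)\leq Ce^{\alpha_0t}f(|x|),\qquad
 g_\alpha(x)\leq\frac{C}{\alpha-\alpha_0}f(|x|),\qquad
 |x|\geq1,\ t>0,\ \alpha>\alpha_0 .
\]
Moreover, $g_\alpha(x)\asymp f(|x|)$ for large $|x|$ if, and only if,
$\alpha>\omega^*(\kappa)$.
\end{theorem}

In \cite{KSS} these two theorems are proved for $f(r)=e^{-\kappa r}h(r)$, where $h$
decreases and $r^{-1}\log h(r)$ eventually increases to $0$. We need no
monotonicity of this kind. The final equivalence is announced in the introduction
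of \cite{KSS}, but the theorems there rule out comparability only for radial $\nu$
and $\alpha<\omega^*(\kappa)$. We do not revisit the applications to bound states.

The proof of Theorem \ref{th:subexp} in \cite{KSS} starts from the sharp small-time
estimates of \cite{KS}. Its upper bound uses an induction over convolution powers
and a splitting of the convolution integrals into several regions. Its converse
uses a Harnack-type inequality and the Gaussian lower bound of \cite{Sz}. We replace
all of this by two observations.
\begin{itemize}
\item After normalization, $F(x)=f(|x|\vee1)$ satisfies $F*F\leq F$, so the norm
$\|u\|=\sup|u|/F$ is submultiplicative. Condition (L2) says that the convolution
\emph{square} of the density of large jumps has small norm. All higher powers are
then controlled by grouping the factors in pairs.
\item If a) fails, then $F*F\leq F$ makes $f$ exponentially small, so $f$ has a
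finite exponential moment. The same moment of $g_\alpha$ is infinite for small
$\alpha$.
\end{itemize}
Apart from Fourier inversion and basic properties of convolution semigroups, we
quote only the textbook formula \eqref{eq:mgf} for exponential moments.

Several of our tools are known, and we reprove them. The splitting into small and
large jumps is used in \cite{KS,KSS}. Lemma \ref{lem:profile}\,a) and its proof
follow \cite[Lemma 1]{KS}. Lemma \ref{lem:tilt} is the bound of Knopova and
Schilling \cite[Theorem 6]{KnS}, as extended in \cite[Theorem 3.5]{KSS}, and Lemma
\ref{lem:diag} also follows from \cite[Theorem 3.1]{GS}. Our choice of parameters
for small times is that of the Davies--Meyer method, cf.\ \cite{BGK}. Inequality
\eqref{eq:powers} is a relative of Kesten's bound, cf.\ \cite{FT} and
\cite[Lemma 3.3]{KSS}. Banach algebra methods for subexponential distributions go
back to Chover, Ney and Wainger \cite{CNW}. In the language of \cite{Gr}, $1/F$ is a
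subconvolutive weight and $\kappa=0$ is the Gelfand--Raikov--Shilov condition.
Extracting decay rates from supermultiplicativity is standard for lattice models,
where an analogous threshold is known as saturation \cite{AIOV,LS}.

Section \ref{sec:conv} contains the heat kernel bound on which everything rests.
Theorem \ref{th:subexp} is deduced in Section \ref{sec:subexp}. Section
\ref{sec:exp}, which is not needed for it, proves Theorems \ref{th:exp} and
\ref{th:sharp}.

\subsection*{Notation}
The positive constants $c,C$ may change from line to line and never depend on the
space or time variables. We write $u\asymp v$ if $cv\leq u\leq Cv$. The open unit
ball around $x$ is $B_1(x)$, and $B_1=B_1(0)$ has volume $|B_1|$. For $r>0$ we put
$\nulj_r(y)=\nu(y)\I_{\{|y|>r\}}$, and $\|\cdot\|_1$ is the $L^1$-norm.

\section{Convolution semigroups}\label{sec:conv}

We begin with Fekete's lemma in the form that we need.

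\begin{lemma}\label{lem:fekete}
Let $S:\Rd\to(0,\infty)$ be radial, bounded, and bounded away from zero on bounded
sets. If $S(x+y)\geq cS(x)S(y)$ for all $x,y$, then
$m=-\lim_{|x|\to\infty}|x|^{-1}\log S(x)$ exists in $[0,\infty)$, and for every
$\lambda>m$ there is $c_\lambda>0$ with
\[
 c_\lambda e^{-\lambda|x|}\leq S(x)\leq c^{-1}e^{-m|x|},\quad x\in\Rd .
\]
\end{lemma}
\begin{proof}
Fix $\theta\in\sphere$. The function $\varphi(s)=-\log(cS(s\theta))$, $s\geq0$, is
subadditive, locally bounded and bounded below. Writing $r=ns+u$ with $0\leq u<s$
gives $\varphi(r)\leq n\varphi(s)+\varphi(u)$, hence
$\limsup_{r\to\infty}\varphi(r)/r\leq\varphi(s)/s$. Therefore $\varphi(r)/r$
converges to $m=\inf_{s>0}\varphi(s)/s\in[0,\infty)$. Since also $\varphi(0)\geq0$,
both bounds follow.
\end{proof}

From now on we write
\[
 F(x)=f(|x|\vee1),\qquad\|u\|=\sup_{x\in\Rd}\frac{|u(x)|}{F(x)} .
\]
The function $F$ is bounded and integrable. Multiplying $f$ by a constant affects
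neither (L2) nor the theorems, and we use this freedom once, in part b) below.

\begin{lemma}\label{lem:profile}
Assume \textup{(L2)}. For a suitable normalization of $f$ the following holds.
\begin{enumerate}
\item There is $A\geq1$ such that $F(x+y)\leq AF(x)$ for $x\in\Rd$ and $|y|\leq1$.
\item $F*F\leq F$, and therefore $\|u*v\|\leq\|u\|\,\|v\|$.
\item $\|\nulj_r\|<\infty$ for all $r>0$, and
$\delta_r:=\|\nulj_r*\nulj_r\|^{1/2}\to0$ as $r\to\infty$.
\item The limit $\kappa$ exists in $[0,\infty)$, and
$c_\lambda e^{-\lambda|x|}\leq F(x)\leq Ce^{-\kappa|x|}$ for every $\lambda>\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Fix an integer $R\geq1$ with $K_f(R)<\infty$, and let $|x|\geq2R+2$. Every
$y\in B_1((R+1)x/|x|)$ satisfies $R<|y|<R+2$ and $R<|x-y|<|x|-1$. Integrating over
this ball only, we get
\[
 K_f(R)f(|x|)\geq|B_1|\,f(R+2)f(|x|-1).
\]
This proves a) for $|x|\geq2R+2$. For the other $x$, use
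$F(x+y)/F(x)\leq f(1)/f(2R+2)$.

b), c) Let $F_r(y)=F(y)\I_{\{|y|>r\}}$, $r\geq1$. We have
$F_r*F_r(x)\leq K_f(r)F(x)$ if $|x|\geq1$, and
$F_r*F_r(x)\leq f(1)\|F_r\|_1=\|F_r\|_1F(x)$ if $|x|<1$. Thus
\[
 \|F_r*F_r\|\leq K_f(r)\vee\|F_r\|_1\longrightarrow0\quad\text{as }r\to\infty .
\]
Since $\nulj_r\leq C_0F_r$ for $r\geq1$ and $\nulj_r\leq C_0f(r)F/f(1)$ for $r<1$,
we obtain c). By a),
\[
 F*F(x)\leq F_R*F_R(x)+2\int_{|y|\leq R}F(y)F(x-y)\,dy
 \leq\big(\|F_R*F_R\|+2A^R\|F\|_1\big)F(x).
\]
Dividing $f$ by the constant in brackets gives b) and preserves a) and c).

d) By a) and b),
\[
 F(x+y)\geq\int_{B_1}F(x+z)F(y-z)\,dz\geq A^{-2}|B_1|\,F(x)F(y),
\]
so Lemma \ref{lem:fekete} applies.
\end{proof}

For any symmetric L\'evy density, \cite[Theorem 25.17]{Sato} states that
$\int e^{\xi\cdot x}\mu_t(dx)$ is finite if, and only if, $\omega(\xi)<\infty$, and
that in this case
\begin{equation}\label{eq:mgf}
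 \int e^{(\xi+i\eta)\cdot x}\,\mu_t(dx)
 =\exp\Big(t\int\big(\cosh((\xi+i\eta)\cdot y)-1\big)\nu(y)\,dy\Big),
 \quad\eta\in\Rd,\ t>0 .
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $\nu$ be any symmetric L\'evy density for which $e^{-t\Psi}$ is integrable. If
$\omega(\xi)<\infty$, then $p_t(x)\leq p_t(0)e^{t\omega(\xi)-\xi\cdot x}$ for all
$x\in\Rd$.
\end{lemma}
\begin{proof}
For real $a,b$ we have
$\operatorname{Re}\cosh(a+ib)-1=\cosh a\cos b-1\leq(\cosh a-1)-(1-\cos b)$. By
\eqref{eq:mgf}, the Fourier transform of the continuous function
$e^{\xi\cdot x}p_t(x)$ has modulus at most $e^{t\omega(\xi)}e^{-t\Psi(\eta)}$. The
claim follows by Fourier inversion.
\end{proof}

\begin{lemma}\label{lem:diag}
Under \textup{(L1)} there is $N\geq1$ such that $p_t(0)\leq Ct^{-N}$ for
$0<t\leq1$.
\end{lemma}
\begin{proof}
We have $\Psi\leq1/t$ on the ball of radius $\Psi^*_-(1/t)$ around the origin. Hence
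\[
 \int e^{-2t\Psi(\xi)}\,d\xi\geq e^{-2}|B_1|\,\Psi^*_-(1/t)^d
 \geq e^{-2}|B_1|\,C_1^{-1}\int e^{-t\Psi(\xi)}\,d\xi .
\]
So $p_t(0)\leq2^Np_{2t}(0)$ for some $N\geq1$. Iterating until $1\leq2^nt<2$ gives
$p_t(0)\leq(2/t)^Np_1(0)$.
\end{proof}

The next estimate covers the subexponential and the exponential case at once.

\begin{theorem}\label{th:key}
Assume \textup{(L1)} and \textup{(L2)}, and let $\alpha_0>\omega^*(\kappa)$. There
is $C>0$ such that
\[
 p_t(x)\leq Ce^{\alpha_0t}F(x)\quad\text{whenever }t\geq1\text{ or }|x|\geq1 .
\]
\end{theorem}
\begin{proof}
Let $r>0$. The exponent of $\nu-\nulj_r$ is at least $\Psi-2\|\nulj_r\|_1$, so the
corresponding semigroup has bounded continuous densities $\mathring p_t$. The large
jumps form a compound Poisson semigroup. With
$q_t=e^{-t\|\nulj_r\|_1}\mathring p_t$ we therefore have
\begin{equation}\label{eq:split}
 p_t=q_t+q_t*E_t,\qquad E_t=\sum_{n\geq1}\frac{t^n}{n!}\,\nulj_r^{*n}.
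\end{equation}
This holds at every point, since both sides are continuous. Note that
$\|q_t\|_1\leq1$ and $q_t(0)\leq p_t(0)$.

We group the factors of $\nulj_r^{*n}$ in pairs. Lemma \ref{lem:profile}\,b) and
$0<\delta_r\leq\|\nulj_r\|$ give
\begin{equation}\label{eq:powers}
 \|\nulj_r^{*n}\|\leq\|\nulj_r\|\,\delta_r^{n-1},\qquad\text{hence}\qquad
 \|E_t\|\leq\|\nulj_r\|\,\delta_r^{-1}e^{\delta_rt}.
\end{equation}
Lemma \ref{lem:tilt}, applied to $\nu-\nulj_r$ and $\xi=\lambda x/|x|$ with
$\lambda\geq0$, gives
\begin{equation}\label{eq:small}
 q_t(x)\leq p_t(0)e^{tw_r(\lambda)-\lambda|x|},\qquad
 w_r(\lambda):=\max_{|\xi|=\lambda}\int_{|y|\leq r}
 \big(\cosh(\xi\cdot y)-1\big)\nu(y)\,dy .
\end{equation}
The function $w_r$ is finite and continuous, and $w_r(\kappa)\leq\omega^*(\kappa)$.
It remains to choose $r$ and $\lambda$.

\smallskip\noindent
\emph{Case 1: $t\geq1$.} Take $r$ so large that
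$\delta_r<\alpha_0-\omega^*(\kappa)$, and then $\lambda>\kappa$ so close to $\kappa$
that $w_r(\lambda)+\delta_r\leq\alpha_0$. By \eqref{eq:small}, $p_t(0)\leq p_1(0)$
and Lemma \ref{lem:profile}\,d), we have $\|q_t\|\leq Ce^{tw_r(\lambda)}$. Now
\eqref{eq:split} and \eqref{eq:powers} yield
\[
 \|p_t\|\leq\|q_t\|\,(1+\|E_t\|)\leq Ce^{t(w_r(\lambda)+\delta_r)}
 \leq Ce^{\alpha_0t}.
\]

\smallskip\noindent
\emph{Case 2: $t<1$.} With $N$ from Lemma \ref{lem:diag}, take $r=1/N$ and
$\lambda=\kappa+1+N\log(1/t)$. The power series of $\cosh$ shows that
$\cosh(\lambda|y|)-1\leq(|y|/r)^2e^{\lambda r}$ for $|y|\leq r$. Hence
$tw_r(\lambda)\leq Cte^{\lambda r}=Ce^{(\kappa+1)/N}$, and \eqref{eq:small} becomes
\[
 q_t(x)\leq Ct^{-N}t^{N|x|}e^{-(\kappa+1)|x|}\leq CF(x),\quad|x|\geq1 .
\]
We use this bound outside $B_1$, and Lemma \ref{lem:profile}\,a) with
$\|q_t\|_1\leq1$ inside $B_1$, to get $q_t*F\leq CF*F+AF\leq CF$. Since $\|E_t\|$ is
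bounded for $t<1$, we conclude that
\[
 p_t(x)\leq q_t(x)+\|E_t\|\,(q_t*F)(x)\leq CF(x),\quad|x|\geq1 . \qedhere
\]
\end{proof}

\section{Subexponential decay}\label{sec:subexp}

By \eqref{eq:mgf} and Tonelli's theorem, we have for $\alpha>0$ and
$\omega(\xi)<\infty$
\begin{equation}\label{eq:laplace}
 \int e^{\xi\cdot x}g_\alpha(x)\,dx=\int_0^\infty e^{-(\alpha-\omega(\xi))t}\,dt ;
\end{equation}
in particular, $\|g_\alpha\|_1=1/\alpha$.

\begin{proof}[Proof of Theorem \ref{th:subexp}]
By Lemma \ref{lem:profile}\,d), each of a) and b) means that $\kappa=0$. We show
a)$\Rightarrow$c)$\Rightarrow$d)$\Rightarrow$e)$\Rightarrow$a).

If $\kappa=0$, then $\omega^*(\kappa)=0$, and Theorem \ref{th:key} gives c).

The next two steps are as in \cite[Lemma 4.4]{KSS}. Under c), the function in d) is
the Laplace transform of $t\mapsto Ce^{\alpha_0t}f(|x|)-p_t(x)\geq0$, so it is
completely monotone. Completely monotone functions are non-negative, so d) gives e).

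Finally, suppose that e) holds and $\kappa>0$. Fix $\xi$ with $0<|\xi|<\kappa$.
Since $F(x)\leq Ce^{-\kappa|x|}$, the number $\alpha:=\omega(\xi)$ lies in
$(0,\infty)$. By e) with $\alpha_0=\alpha/2$, we have
$g_\alpha(x)\leq Ce^{-\kappa|x|}$ for $|x|\geq1$. As $g_\alpha$ is integrable, the
left-hand side of \eqref{eq:laplace} is finite. The right-hand side is infinite, a
contradiction.
\end{proof}

\section{Exponential decay}\label{sec:exp}

In this section (L1) and (L2) hold and $\kappa>0$. We need two more lemmas. They
correspond to \cite[Lemmas 3.4 and 3.2]{KSS}.

\begin{lemma}\label{lem:moment}
We have $\int e^{\xi\cdot x}F(x)\,dx\leq1$ for $|\xi|\leq\kappa$. In particular,
$\omega^*(\kappa)<\infty$.
\end{lemma}
\begin{proof}
For $|\xi|<\kappa$ the integral $M$ is finite, and $F*F\leq F$ gives $M^2\leq M$.
Fatou's lemma extends the bound $M\leq1$ to $|\xi|=\kappa$. Hence
$\omega^*(\kappa)\leq w_1(\kappa)+C_0$.
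\end{proof}

\begin{lemma}\label{lem:harnack}
We have $p_t(x)\asymp F(x)$ for $1\leq t\leq2$ and $x\in\Rd$. Moreover,
\begin{equation}\label{eq:harnack}
 p_{t+s}(x+z)\geq c\,p_t(x),\qquad x\in\Rd,\ |z|\leq1,\ t\geq1,\ 0\leq s\leq1 .
\end{equation}
\end{lemma}
\begin{proof}
The upper bound follows from Theorem \ref{th:key} and Lemma \ref{lem:moment}. For
the lower bound, note that $\nu-F/C_0\geq0$ is a symmetric L\'evy density, and let
$\mu'_t$ be its semigroup. Then $\mu_t$ is the convolution of $\mu'_t$ with the
compound Poisson measure generated by $F/C_0$. Keeping only the term with one jump
and iterating Lemma \ref{lem:profile}\,a), we get for $1\leq t\leq2$ and almost all
$x$
\[
 p_t(x)\geq c\int F(x-y)\,\mu'_t(dy)\geq cF(x)\int A^{-1-|y|}\,\mu'_t(dy)
 \geq cF(x).
\]
In the last step we used that the integral is a positive continuous function of $t$.
The continuity of $p_t$ and Lemma \ref{lem:profile}\,a) extend the bound to all $x$.

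The comparability and Lemma \ref{lem:profile}\,a) give \eqref{eq:harnack} for $t=1$.
Convolution with $\mu_{t-1}$ gives it for $t>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
a) For $t\geq1$, apply Lemma \ref{lem:tilt} with
$\xi=\gamma_{\alpha_0}(\theta)\theta$, noting that $\omega(\xi)\leq\alpha_0$ and
$p_t(0)\leq p_1(0)$. For $t<1$, Theorem \ref{th:key} with the fixed parameter
$\omega^*(\kappa)+1$ gives $p_t(r\theta)\leq Cf(r)\leq Ce^{-\kappa r}$, and
$\gamma_{\alpha_0}(\theta)\leq\kappa$. Neither constant depends on $\alpha_0$.
Integration in $t$ yields the bound for $g_\alpha$.

b) For the upper bound, use a) with $\alpha_0<\alpha$ so close to $\alpha$ that
$\gamma_{\alpha_0}\geq\gamma_\alpha-\epsilon$. For the lower bound, consider the
radial function
\[
 S(x)=\sup_{t\geq1}e^{-\alpha t}p_t(x),
\]
which satisfies $cF\leq S\leq p_1(0)$. By \eqref{eq:harnack}, we have for $t,u\geq1$
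\begin{gather*}
 g_\alpha(x)\geq\int_0^1e^{-\alpha(t+s)}p_{t+s}(x)\,ds\geq ce^{-\alpha t}p_t(x),\\
 p_{t+u}(x+y)\geq\int_{B_1}p_t(x+z)p_u(y-z)\,dz\geq c\,p_t(x)p_u(y).
\end{gather*}
Thus $g_\alpha\geq cS$ and $S(x+y)\geq cS(x)S(y)$. Let $m$ be the rate of $S$ from
Lemma \ref{lem:fekete}. Then $m\leq\kappa$, because $S\geq cF$, and
$p_t(x)\leq Ce^{\alpha t-m|x|}$ for $t\geq1$. If $|\xi|<m$, it follows that
\[
 e^{t\omega(\xi)}=\int e^{\xi\cdot x}p_t(x)\,dx\leq C(\xi)e^{\alpha t},\quad t\geq1,
\]
so $\omega(\xi)\leq\alpha$. This shows that $m\leq\gamma_\alpha$. Lemma
\ref{lem:fekete} now gives
$g_\alpha(x)\geq cS(x)\geq ce^{-(\gamma_\alpha+\epsilon)|x|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
The upper bounds are Theorem \ref{th:key} and its integral in $t$. By Lemma
\ref{lem:harnack}, $g_\alpha\geq\int_1^2e^{-\alpha t}p_t\,dt\geq cF$ for every
$\alpha>0$. Hence $g_\alpha(x)\asymp f(|x|)$ for $|x|\geq1$ if
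$\alpha>\omega^*(\kappa)$.

Conversely, let $g_\alpha(x)\leq CF(x)$ for $|x|\geq\rho$. By Lemma
\ref{lem:moment}, the left-hand side of \eqref{eq:laplace} is at most
$D:=e^{\kappa\rho}/\alpha+C$ whenever $|\xi|=\kappa$. Therefore
$\alpha-\omega(\xi)\geq1/D$ for all these $\xi$, and so $\alpha>\omega^*(\kappa)$.
\end{proof}

\end{document}
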